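\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Fujita's theorem for the fully fractional heat equation]{A short proof of the Fujita theorem for the fully fractional heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferreira and de Pablo showed that the equation
$$
(\partial_t-\Delta)^\sigma u=u^p,\qquad x\in\mathbb{R}^N,\;0<t<T,
$$
with $0<\sigma<1$ and a prescribed nonnegative past, has global existence exponent $1$ and Fujita exponent $p_*=1+\frac{2\sigma}{N+2(1-\sigma)}$. We give an elementary proof, with no extension problem, maximum principle or regularity theory. The past acts through an explicit positive kernel. One ordinary differential inequality for a Gaussian average of $u$ then gives blow-up for large data, blow-up for all data when $1<p\le p_*$, the critical exponent included, and the upper blow-up rate.
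\end{abstract}

\maketitle

\section{Introduction}

This note is about nonnegative solutions of
\begin{equation}\label{problem}
\left\{
\begin{array}{ll}
\mathcal{M} u=u^p\qquad & \text{in } \mathbb R^N\times (0,T),\\
u=f & \text{in } \mathbb R^N\times (-\infty,0],
\end{array}\right.
\end{equation}
where $N\ge1$, $p>0$, and $\mathcal M=(\partial_t-\Delta)^\sigma$ with $0<\sigma<1$. The memory datum $f$ is always nonnegative, bounded, continuous and not identically zero. A solution is required to be bounded up to each time $t<T$. It is \emph{global} if $T=\infty$, and it \emph{blows up} if $T<\infty$ and $\|u(\cdot,t)\|_\infty\to\infty$ as $t\to T^-$.

\medskip

{\sc The operator and its mild solutions.}
We write $u(t)=u(\cdot,t)$, and denote by $S(t)$ the convolution with the Gauss kernel $K_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. The operator is
$$
\mathcal Mu(t)=\int_0^\infty\big(u(t)-S(r)u(t-r)\big)L(r)\,dr,\qquad L(r)=\frac{r^{-1-\sigma}}{|\Gamma(-\sigma)|},
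$$
see \cite{NS,ST}. Its fundamental solution is $g(t)K_t(x)$, where
$$
g(t)=\frac{t^{\sigma-1}}{\Gamma(\sigma)},\qquad t>0.
$$
As in \cite{FdP}, suppose that $|\mathcal Mf(x,s)|\le c(1+|s|)^{-\gamma}$ for some $\gamma>\sigma$. A function $u$ equal to $f$ for $t\le0$ is then a \emph{mild solution} if
\begin{equation}\label{mild}
u(t)=\int_{-\infty}^t g(t-s)S(t-s)F(s)\,ds,\qquad
F(s)=\begin{cases}\mathcal Mf(s),&s\le0,\\ u^p(s),&s>0,\end{cases}
\end{equation}
for all $-\infty<t<T$. For $t\le0$ this is a condition on $f$ alone. We call $f$ \emph{admissible} if it satisfies this condition and the bound on $\mathcal Mf$.

We shall replace \eqref{mild} by an integral equation which is equivalent to it for admissible data and makes sense for every $f$. Classical solutions satisfy the same equation, so the theorems below cover both notions.

\medskip

{\sc Previous results.}
For $\sigma=1$ the critical exponent $1+2/N$ was found by Fujita \cite{Fu}. Blow-up at that exponent was proved by Hayakawa \cite{Ha} for $N\le2$, and in all dimensions by Sugitani \cite{Su}, among others. For the fully fractional operator, the exponent
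$$
p_*=1+\frac{2\sigma}{N+2(1-\sigma)}
$$
appears in the work of Taliaferro \cite{Ta} on the inequality $\mathcal Mu\ge u^p$ with zero past. His nonexistence proof passes to a heat inequality with a weight in time, which is then treated with cut-off functions.

Problem \eqref{problem} was studied by Ferreira and de Pablo \cite{FdP}, to whom the two theorems below are due. They obtain blow-up from the extension of \cite{NS,ST}, a degenerate parabolic problem in one more variable. There they use comparison, monotonicity in the new variable and a functional of Kaplan type. The case $p=p_*$ takes a further argument, based on the strong maximum principle, a Gaussian lower bound and a mass identity. We know of no other proof of Theorem~\ref{main}. Later work on the equation includes the Giga--Kohn type results of \cite{SWWY} and the Liouville theorem of \cite{GOX}. The latter comes with a universal estimate which gives the upper blow-up rate for $N\ge2$ and $1<p<\frac{N+2\sigma}{N-2\sigma}$; its proof uses the extension, compactness and an elliptic Liouville theorem.

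\medskip

{\sc Fujita exponent.}
Our main purpose is to give a direct proof of the following result.

\begin{teo}\label{main}
\begin{itemize}
\item[(i)] If $p\le1$, problem \eqref{problem} has a global solution, and every solution can be continued to a global one.
\item[(ii)] If $1<p\le p_*$, the solution blows up in finite time for every datum $f$.
\item[(iii)] If $p>p_*$, some admissible data give global solutions and others give solutions that blow up.
\end{itemize}
\end{teo}

The obstacle to working with \eqref{mild} is that $\mathcal Mf$ may change sign. We remove it by writing the contribution of the past as an average of $f$ against a positive kernel. This kernel is classical: it is the law of the overshoot of a $\sigma$-stable subordinator, see \cite[Chapter III]{Be}, and \cite{BT} for related linear problems. We then average $u(t)$ against $K_t$, a device due to Sugitani \cite{Su}. The factor $g$ is handled through its monotonicity, in the spirit of \cite{Ta}. The outcome is an inequality
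$$
Y'\ge c\,t^{-\kappa}Y^p,
$$
in which $\kappa\le1$ exactly when $p\le p_*$. Since $\int^\infty t^{-\kappa}dt$ diverges for $\kappa=1$ too, the critical case needs no separate treatment. For small data we use the Gaussian supersolutions of \cite{FdP}, verified in integral form. No result of the papers just mentioned is assumed.

\medskip

{\sc Blow-up rates.}
The same inequality gives the second theorem of \cite{FdP}, with constants that do not depend on the solution.

\begin{teo}\label{rate}
Let $1<p\le p_*$. There are $c,C>0$, depending only on $N,\sigma,p$, such that for $0<t<T$
$$
c(T-t)^{-\frac\sigma{p-1}}-\|f\|_\infty\le\|u(t)\|_\infty\le\max\Big\{8\|f\|_\infty,\;C(T-t)^{-\frac\sigma{p-1}}\Big\}.
$$
\end{teo}

\medskip

{\sc Organization of the paper.}
Section~\ref{sec-int} sets up the integral equation. Section~\ref{sec-bup} contains the proof of Theorem~\ref{main}, and Section~\ref{sec-rate} that of Theorem~\ref{rate}. The Appendix supplies the routine facts on existence and on the notion of solution. From now on, $c$ and $C$ are positive constants that depend only on $N,\sigma,p$ unless otherwise indicated.

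\section{Integral problem}\label{sec-int}

For $s<0<t$ let
$$
P(t,s)=\frac{\sin\pi\sigma}{\pi}\,\frac{t^\sigma}{|s|^\sigma(t-s)}.
$$
For $r<0<t$ we have
\begin{equation}\label{euler}
\int_{-\infty}^0P(t,s)\,ds=1,\qquad \int_r^0P(t,s)g(s-r)\,ds=g(t-r).
\end{equation}
Indeed, both identities reduce to Euler's integral $\int_0^\infty\frac{d\lambda}{\lambda^\sigma(1+\lambda)}=\frac\pi{\sin\pi\sigma}$. For the first take $\lambda=|s|/t$. For the second take $\lambda=\frac{|s|(t-r)}{t(s-r)}$, which gives
$$
\frac{|d\lambda|}{\lambda^\sigma(1+\lambda)}=\frac{t^\sigma}{|s|^\sigma(t-s)}\Big(\frac{s-r}{t-r}\Big)^{\sigma-1}ds.
$$

Define, for $t>0$,
$$
\mathcal Pf(t)=\int_{-\infty}^0P(t,s)S(t-s)f(s)\,ds,\qquad
\mathcal Gv(t)=\int_0^tg(t-s)S(t-s)v(s)\,ds.
$$
Since the kernels are positive, \eqref{euler} shows that
\begin{equation}\label{positive}
0<\mathcal Pf\le\|f\|_\infty.
\end{equation}
Also, for $\lambda>0$,
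\begin{equation}\label{exp}
\mathcal G(e^{\lambda t})\le\lambda^{-\sigma}e^{\lambda t}.
\end{equation}

\begin{prop}\label{equiv}
For admissible $f$, formula \eqref{mild} is equivalent to
\begin{equation}\label{IE}
u=\mathcal Ru:=\mathcal Pf+\mathcal G(u^p)\qquad\text{in }\mathbb R^N\times(0,T).
\end{equation}
\end{prop}

\begin{proof}
Let $t>0$. Substitute \eqref{mild} for $f(s)$, $s<0$, in the definition of $\mathcal Pf$. By the semigroup property and \eqref{euler},
\begin{align*}
\mathcal Pf(t)&=\int_{-\infty}^0\Big(\int_r^0P(t,s)g(s-r)\,ds\Big)S(t-r)\mathcal Mf(r)\,dr\\
&=\int_{-\infty}^0g(t-r)S(t-r)\mathcal Mf(r)\,dr.
\end{align*}
Fubini's theorem applies because $\gamma>\sigma$. The last integral is the part of \eqref{mild} that comes from negative times.
\end{proof}

In what follows a \emph{solution} in $(0,T)$ is a Borel function $u\ge0$, bounded up to each time $t<T$, that satisfies \eqref{IE} at every point. Subsolutions and supersolutions are defined in the same way, with $u\le\mathcal Ru$ and $u\ge\mathcal Ru$ respectively. The next statement is proved in the Appendix.

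\begin{teo}\label{existence}
\begin{itemize}
\item[(a)] If $\underline u\le\overline u$ are a subsolution and a supersolution in the same interval, the iterates $\mathcal R^n\underline u$ increase to a solution $u\le\overline u$ in that interval. One may always take $\underline u=0$.
\item[(b)] If $p>1$, there is a unique solution, with a maximal existence time $T\in(0,\infty]$. If $T<\infty$ it blows up, and in fact
\begin{equation}\label{lower}
\|f\|_\infty+\|u(t)\|_\infty\ge c(T-t)^{-\frac\sigma{p-1}},\qquad 0<t<T.
\end{equation}
\item[(c)] Data in $C_c^\infty(\mathbb R^N\times(-\infty,0))$ are admissible.
\end{itemize}
\end{teo}

\section{Blow-up}\label{sec-bup}

We go through the ranges of $p$ in Theorem~\ref{main}, beginning with the one in which blow-up does not occur.

\begin{teo}\label{sublinear}
If $p\le1$, there is a global solution, and every solution extends to a global one.
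\end{teo}

\begin{proof}
Put $A=\max\{1,2\|f\|_\infty\}$ and $\lambda=2^{1/\sigma}$. For $B\ge A$ we have $(Be^{\lambda t})^p\le Be^{\lambda t}$, so \eqref{positive} and \eqref{exp} give
$$
\mathcal R(Be^{\lambda t})\le\frac{A+B}2\,e^{\lambda t}.
$$
Thus $Ae^{\lambda t}$ is a supersolution, and a global solution exists.

Let $u$ be any solution in $(0,T)$ and let $t_1<T$. If $B$ is the least number $\ge A$ with $u\le Be^{\lambda t}$ for $t\le t_1$, the same inequality gives $B\le(A+B)/2$. Hence $u\le Ae^{\lambda t}$ in $(0,T)$. Extended by zero for $t\ge T$, the function $u$ is a subsolution, and its iterates equal $u$ for $t<T$. By Theorem~\ref{existence}(a) they converge to a global solution.
\end{proof}

From here on $p>1$, and $u$ is the solution with maximal time $T$. Set
$$
\rho=\frac N2+1-\sigma,\qquad \kappa=\rho p-\frac N2.
$$
Then $p_*=1+\sigma/\rho$ and $\kappa=1+\rho(p-p_*)$. We shall use the obvious inequality
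\begin{equation}\label{gauss}
K_b\ge(a/b)^{N/2}K_a,\qquad 0<a\le b.
\end{equation}
All our blow-up results come from the following lemma.

\begin{lem}\label{key}
Given $x_0\in\mathbb R^N$ and $0\le t_0<T$, define for $0<t<T-t_0$
$$
\Phi(t)=\int_{\mathbb R^N}K_t(x-x_0)u(x,t_0+t)\,dx,\qquad Y(t)=\int_0^ts^{N/2}\Phi^p(s)\,ds.
$$
Then, for every $0<\delta<T-t_0$,
\begin{equation}\label{lifespan}
\int_\delta^{T-t_0}t^{-\kappa}\,dt\le C\,Y(\delta)^{1-p}.
\end{equation}
\end{lem}

\begin{proof}
In \eqref{IE} discard $\mathcal Pf$ and the times before $t_0$. Since $g$ is decreasing,
$$
u(t_0+t)\ge g(t)\int_0^tS(t-s)u^p(t_0+s)\,ds.
$$
Apply $S(t)$ and evaluate at $x_0$. By \eqref{gauss} we have $K_{2t-s}\ge(s/2t)^{N/2}K_s$ for $0<s<t$, so Jensen's inequality gives
\begin{align*}
\Phi(t)&\ge g(t)\int_0^t\int_{\mathbb R^N}K_{2t-s}(x-x_0)u^p(x,t_0+s)\,dx\,ds\\
&\ge g(t)\int_0^t\Big(\frac s{2t}\Big)^{N/2}\Phi^p(s)\,ds=c\,t^{-\rho}Y(t).
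\end{align*}
The function $Y$ is locally Lipschitz, and it is positive by \eqref{positive}. Almost everywhere,
$$
Y'=t^{N/2}\Phi^p\ge c\,t^{-\kappa}Y^p.
$$
Divide by $Y^p$ and integrate over $(\delta,T-t_0)$.
\end{proof}

\begin{teo}\label{large}
Let $p>1$ and fix a datum $f_0$. If $f\ge\lambda f_0$ with $\lambda$ large enough, the solution blows up.
\end{teo}

\begin{proof}
Suppose $T>2$, and take $x_0=0$, $t_0=0$, $\delta=1$. From $u\ge\lambda\mathcal Pf_0>0$ we get $Y(1)\ge a\lambda^p$, with $a>0$ independent of $\lambda$. Then \eqref{lifespan} gives $\int_1^2t^{-\kappa}dt\le C(a\lambda^p)^{1-p}$, which is false for large $\lambda$.
\end{proof}

\begin{teo}\label{fujita}
If $1<p\le p_*$, the solution blows up for every datum.
\end{teo}

\begin{proof}
Take $t_0=0$ in \eqref{lifespan}. The right-hand side is finite and $\kappa\le1$, so $T<\infty$.
\end{proof}

It remains to find global solutions when $p>p_*$. This is precisely the range in which one can choose $\eta$ with
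$$
\sigma-1<\eta\le\frac N2-\frac\sigma{p-1}.
$$
Fix such an $\eta$. Let $\psi(x,t)=(t+1)^\eta K_{t+1}(x)$ for $t>-1$, and $\psi=0$ for $t\le-1$.

\begin{teo}\label{small}
Let $p>p_*$. If $f\le\varepsilon\psi$ with $\varepsilon$ small enough, the solution is global and $u\le2\varepsilon\psi$. In particular $\|u(t)\|_\infty\to0$ as $t\to\infty$.
\end{teo}

\begin{proof}
Let $t>0$, and recall that $S(t-s)K_{s+1}=K_{t+1}$. Since $\eta>\sigma-1$, the second identity in \eqref{euler} with $r=-1$ gives
$$
\mathcal Pf(t)\le\varepsilon K_{t+1}\int_{-1}^0P(t,s)(s+1)^{\sigma-1}ds=\varepsilon(t+1)^{\sigma-1}K_{t+1}\le\varepsilon\psi(t).
$$
The upper bound on $\eta$ gives $\psi^{p-1}(s)\le(s+1)^{-\sigma}$ for $s>0$. Therefore
$$
\mathcal G(\psi^p)(t)\le K_{t+1}\int_{-1}^tg(t-s)(s+1)^{\eta-\sigma}ds=b\,\psi(t),\qquad b=\frac{\Gamma(\eta+1-\sigma)}{\Gamma(\eta+1)}.
$$
If $b(2\varepsilon)^p\le\varepsilon$, then $2\varepsilon\psi$ is a supersolution in $(0,\infty)$, and Theorem~\ref{existence} applies.
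\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts (i) and (ii) are Theorems~\ref{sublinear} and~\ref{fujita}. For (iii), take a nontrivial $0\le f_0\in C_c^\infty(\mathbb R^N\times(-1,0))$. The admissible datum $\lambda f_0$ gives a global solution for small $\lambda>0$ by Theorem~\ref{small}, and blow-up for large $\lambda$ by Theorem~\ref{large}.
\end{proof}

\section{Blow-up rate}\label{sec-rate}

As in \cite{FdP}, we look at the solution from a point where it is comparable to its maximum. Lemma~\ref{key} takes the place of the rescaling argument and the H\"older estimates used there.

\begin{proof}[Proof of Theorem~\ref{rate}]
The lower bound is \eqref{lower}. For the upper bound fix $0<t_1<T$, and let $A=\sup_{0<t\le t_1}\|u(t)\|_\infty$. We may assume $A>8\|f\|_\infty$. Choose $x_0$ and $t_0\in(0,t_1]$ with $u(x_0,t_0)\ge A/2$, and define $\delta$ by
$$
A^{p-1}\delta^\sigma=\Gamma(1+\sigma)/8.
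$$
It suffices to prove $T-t_0\le C\delta$, since then $A\le C(T-t_1)^{-\sigma/(p-1)}$. So suppose $T-t_0>\delta$.

Consider \eqref{IE} at $(x_0,t_0)$. The term $\mathcal Pf$ is at most $A/8$. The times $s>t_0-\delta$ contribute at most $A^p\int_0^\delta g=A/8$. Hence $t_0>\delta$ and
$$
\int_\delta^{t_0}g(r)\big[S(r)u^p(t_0-r)\big](x_0)\,dr\ge A/4.
$$
For $0<t\le\delta\le r$ we have $g(r+t)\ge g(r)/2$, and $K_{r+2t}\ge3^{-N/2}K_r$ by \eqref{gauss}. The function $\Phi$ of Lemma~\ref{key} therefore satisfies
$$
\Phi(t)\ge\int_\delta^{t_0}g(r+t)\big[S(r+2t)u^p(t_0-r)\big](x_0)\,dr\ge cA,\qquad0<t\le\delta.
$$
Thus $Y(\delta)\ge cA^p\delta^{\frac N2+1}$. As $\kappa\le1$, we have $t^{-\kappa}\ge\delta^{1-\kappa}/t$ for $t\ge\delta$, and \eqref{lifespan} yields
$$
\log\frac{T-t_0}\delta\le C\delta^{\kappa-1}\big(A^p\delta^{\frac N2+1}\big)^{1-p}=C\big(A^{p-1}\delta^\sigma\big)^{-p}.
$$
By the choice of $\delta$, the right-hand side depends only on $N,\sigma,p$.
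\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Theorem~\ref{existence}]
(a) The map $\mathcal R$ preserves order, so the iterates increase and stay below $\overline u$. Their limit solves \eqref{IE} by monotone convergence.

(b) Let $u,v$ be solutions bounded by $D$ up to time $t_1$, and let $d$ be the supremum of $e^{-\lambda t}|u-v|$ up to that time. By \eqref{exp}, $d\le pD^{p-1}\lambda^{-\sigma}d$. Taking $\lambda$ large gives $d=0$, which proves uniqueness.

Now let $t_0=0$, or let $t_0>0$ be a time up to which $u$ exists. Put $B=\|f\|_\infty+\|u(t_0)\|_\infty$ and define $\delta$ by $(2B)^p\delta^\sigma=B\,\Gamma(1+\sigma)$. Let $w=u$ for $0<t\le t_0$, and $w=2B$ for $t_0<t<t_0+\delta$. For $t>t_0$ the monotonicity of $g$ gives
$$
\int_0^{t_0}g(t-s)S(t-s)u^p(s)\,ds\le S(t-t_0)\big[\mathcal G(u^p)(t_0)\big]\le\|u(t_0)\|_\infty.
$$
Hence $\mathcal Rw\le B+(2B)^p\int_0^\delta g=2B$ for $t_0<t<t_0+\delta$, and $w$ is a supersolution. By (a) and uniqueness, $T\ge t_0+\delta$. This gives both $T>0$ and \eqref{lower}.

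(c) Let $h=(\partial_t-\Delta)f$. Then $f(t)-S(r)f(t-r)=\int_0^rS(s)h(t-s)\,ds$. Since $\int_s^\infty L=s^{-\sigma}/\Gamma(1-\sigma)$, it follows that
$$
\mathcal Mf(t)=\int_0^\infty\frac{s^{-\sigma}}{\Gamma(1-\sigma)}S(s)h(t-s)\,ds.
$$
This is bounded and vanishes for very negative $t$. The convolution of $g$ with $s^{-\sigma}/\Gamma(1-\sigma)$ on the half-line equals $1$, so
\[
\int_0^\infty g(r)S(r)\mathcal Mf(t-r)\,dr=\int_0^\infty S(s)h(t-s)\,ds=f(t).\qedhere
\]
\end{proof}

\medskip

{\sc Classical solutions.}
The following is not used above. It shows that the theorems also apply to classical solutions, whether or not $f$ is admissible.

Let $u\ge0$ be continuous, bounded up to each time $t<T$, and satisfy \eqref{problem} pointwise. Assume that for each compact interval $J\subset(0,T)$ there are $\varepsilon,C_J>0$ with
$$
\|u(s)-S(r)u(s-r)\|_\infty\le C_J\,r^{\sigma+\varepsilon},\qquad s\in J,\;r>0.
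$$
This holds if $u$ is parabolically H\"older continuous of order greater than $2\sigma$ in every such strip $\mathbb R^N\times J$. We claim that $u$ satisfies \eqref{IE}.

Fix $(x,t)$ with $0<t<T$, and set
\begin{gather*}
w(s)=[S(t-s)u(s)](x),\qquad q(s)=[S(t-s)u^p(s)](x),\\
h(s)=\int_{-\infty}^0w(r)L(s-r)\,dr.
\end{gather*}
Let $v=w$ for $s>0$ and $v=0$ for $s\le0$. Applying $S(t-s)$ to the equation at time $s\in(0,t]$ gives
$$
q(s)+h(s)=\int_0^\infty\big(v(s)-v(s-r)\big)L(r)\,dr.
$$
Write $I^\alpha\phi(b)=\frac1{\Gamma(\alpha)}\int_0^b(b-s)^{\alpha-1}\phi(s)\,ds$. Integrate over $(a,b)\subset(0,t]$, using
$$
\int_a^b\big(v(s)-v(s-r)\big)\,ds=\int_{b-r}^bv-\int_{a-r}^av.
$$
By Fubini's theorem, $\int_a^b(q+h)=I^{1-\sigma}w(b)-I^{1-\sigma}w(a)$. Let $a\to0$, apply $I^\sigma$ and differentiate. This gives $w=I^\sigma q+I^\sigma h$ almost everywhere.

Finally, $\big(\frac{b-s}{s-r}\big)^\sigma$ has $s$-derivative $-\sigma(b-r)(b-s)^{\sigma-1}(s-r)^{-1-\sigma}$. Hence $\int_0^bg(b-s)L(s-r)\,ds=P(b,r)$ for $r<0$, and so
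$$
w(b)=I^\sigma q(b)+\int_{-\infty}^0P(b,r)w(r)\,dr.
$$
Both sides are continuous in $b\in(0,t]$. At $b=t$ this is \eqref{IE}.

\end{document}
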